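\documentclass[a4paper,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Symmetry of quantum multifractality in Floquet critical systems: hard level repulsion versus algebraic envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anomalous dimensions of critical wave functions are expected to obey $\Delta_q=\Delta_{1-q}$. Numerical work indicates that this relation holds in the Ruijsenaars-Schneider ensemble but fails, even after coarse graining, in the closely related intermediate map. The failure has been attributed to an algebraic envelope of the eigenstates. Here we give proofs. In the Ruijsenaars-Schneider ensemble with coupling $0<g<1$, a hard gap between levels enforces the symmetry for every real $q$. In the intermediate map with $\gamma=a/b$ and dimension $N$ such that $aN\equiv\pm1$ mod $b$, envelopes of arbitrarily high order occur with polynomially small probability, and they break the symmetry under any mesoscopic coarse graining. For $\gamma=1/2$ we compute the ensemble-averaged $\Delta_q$ on the whole real axis. After coarse graining it is symmetric precisely for $-1/2\le q\le3/2$.
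\end{abstract}
\maketitle

Eigenstates at an Anderson transition fluctuate on all length scales \cite{EM}. The same multifractality is found in critical random matrices and in quantum maps with a pseudo-integrable classical limit. In a system of $N$ sites it is measured through the weight $\mu=\sum_{p=0}^{\ell-1}|\psi_p|^2$ of a box of $\ell$ sites,
\begin{equation}\label{def}
M_q\equiv\langle(N\mu/\ell)^q\rangle=(N/\ell)^{-\Delta_q},
\end{equation}
where the average runs over disorder and over all eigenstates. The case $\ell=1$ means no coarse graining. We use Eq.~\eqref{def} to define $\Delta_q$ at finite $N$. All relations between exponents are meant up to terms that vanish as $N\to\infty$, so that no limit has to be assumed.

Mirlin, Fyodorov, Mildenberger and Evers \cite{MFME} predicted the symmetry
\begin{equation}\label{sym}
\Delta_q=\Delta_{1-q}.
\end{equation}
It originates in an exact property of the local density of states \cite{MF,FSS,GLMZ}. Its transfer to individual eigenstates is an additional assumption, which is usually tested numerically (see \cite{BR} for a recent example).

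Two one-dimensional models show how delicate this transfer is. Both have the Floquet matrix
\begin{equation}\label{U}
U_{pp'}=\frac{e^{i\phi_p}}{N}\,\frac{1-e^{2\pi ig}}{1-e^{2\pi i(p'-p+g)/N}},
\end{equation}
with $0\le p,p'<N$ and independent uniform phases $\phi_p$. Fixed $g$ gives the Ruijsenaars-Schneider (RS) ensemble \cite{BGS}. The choice $g=\gamma N$ gives the intermediate (INT) map \cite{GMO,BS}.

For RS, Eq.~\eqref{sym} has been checked numerically and at the lowest orders of perturbation theory \cite{BG}. For INT with $\gamma=a/b$, numerics and heuristic arguments give $\Delta_q\approx q(1-q)/b$ at small $q$, and the numerics show a violation of Eq.~\eqref{sym} at larger $|q|$ \cite{MGG,MGGG,BG}. Bilen \emph{et al.}~\cite{Bilen} observed that for RS the symmetry needs no coarse graining, and that $\alpha=-\ln|\psi_p|^2/\ln N$ does not exceed $2$. For INT with $\gamma=1/3$ they found that the violation survives coarse graining. They proposed an algebraic envelope as its cause, and illustrated this by multiplying RS states by a power of a sine.

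In this letter we prove the following three results.

(i) For RS with $0<g<1$, every component of every eigenvector obeys
\begin{equation}\label{floor}
|\psi_p|^2\ge\sin^2(\pi g/2N).
\end{equation}
Moreover, Eq.~\eqref{sym} holds for all real $q$ and every fixed $\ell\ge1$.

(ii) Consider INT with $\gamma=a/b\in(0,1)$ and $aN\equiv\pm1$ mod $b$. For $\gamma=1/3$ this covers every $N$ not divisible by $3$. For each integer $\nu\ge1$, with probability at least $cN^{-1-40(b-1)\nu^2}$, some eigenvector satisfies
\begin{equation}\label{env}
|\psi_p|^2\le CN\left(\Big|\sin\frac{\pi bp}{N}\Big|+\frac1N\right)^{\nu}\quad\text{for all }p.
\end{equation}
Here and below $c,C>0$ do not depend on $N$. As a consequence, for each $x<1$, Eq.~\eqref{sym} fails at all sufficiently negative $q$ for every $\ell\le N^x$.

(iii) For INT with $\gamma=1/2$, odd $N$, fixed $\ell$ and $q>-\ell/2$,
\begin{equation}\label{spec}
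\Delta_q=\begin{cases}-q^2,&q\le-1,\\ q(1-q)/2,&-1\le q\le3/2,\\ 9/8-q,&q\ge3/2.\end{cases}
\end{equation}
For $q\le-\ell/2$ the moment $M_q$ is infinite. Thus for every $\ell\ge2$, Eq.~\eqref{sym} holds if and only if $-1/2\le q\le3/2$.

All three results use a polynomial representation. Write $\psi_p=N^{-1/2}f(z_p)$, with $z_p=e^{-2\pi ip/N}$ and $f(z)=\sum_{k=0}^{N-1}f_kz^k$. Put $\sigma=2\pi g/N$ and $t=e^{i\sigma}$. Then $U\psi=\lambda\psi$ reads
\begin{equation}\label{eig}
e^{i\phi_p}f(tz_p)=\lambda f(z_p).
\end{equation}
Label the eigenphases in increasing order, with $\theta_{j+N}=\theta_j+2\pi$. For all values of the $\phi_p$ they interlace \cite{BS,BDS,BGS}:
\begin{equation}\label{inter}
\theta_{j+\lfloor g\rfloor}\le\theta_j+\sigma\le\theta_{j+\lfloor g\rfloor+1}.
\end{equation}
The short proof is recalled in Appendix A.

We first relate $M_q$ to the local density of states. Fix a site $p$ and let $I_j=|\psi_p^{(j)}|^2$ be the intensity of the $j$th eigenvector there. Let $\Pi$ be the Poisson kernel of radius $1-\eta$, normalized to mean one, with $\eta=N^{\epsilon-1}$ and $\epsilon>0$ small. Define
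\[
\rho(\theta)=\sum_jI_j\Pi(\theta-\theta_j),\quad\bar\rho(\theta)=\frac1N\sum_j\Pi(\theta-\theta_j).
\]
Appendix A shows that for each $\theta$
\begin{equation}\label{ldos}
\langle\rho^q\rangle=\langle\rho^{1-q}\rangle,\quad\mathrm{Prob}(\bar\rho<1/2)=O(N^{-\infty}),
\end{equation}
where $O(N^{-\infty})$ means smaller than any power. Since $\eta/2\le\rho\le2/\eta$, the event $\bar\rho<1/2$ can be dropped from all moments of $\rho$.

For $q\ge1$, superadditivity and Jensen's inequality give
\begin{align*}
\rho^q&\ge\sum_jI_j^q\,\Pi(\theta-\theta_j)^q,\\
\rho^{1-q}&\le\frac{\bar\rho^{-q}}{N}\sum_j(NI_j)^{1-q}\,\Pi(\theta-\theta_j).
\end{align*}
We integrate over $\theta$, use $\int\Pi^q\ge c\eta^{1-q}$, and let $\epsilon\to0$. In both models this yields
\begin{equation}\label{oneside}
\Delta_q\ge\Delta_{1-q}\qquad(q\ge1,\ \ell=1).
\end{equation}
Equality follows if single intensities cannot be much smaller than $\rho/N$.

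For RS with $0<g<1$ this is guaranteed by level repulsion. By Eq.~\eqref{inter}, levels are at least $\sigma$ apart, whatever the phases. If $\phi_p$ is increased by $s$, the new eigenphases solve
\[
\Phi(\theta)\equiv\sum_kI_k\cot\frac{\theta-\theta_k}{2}=\cot\frac s2 .
\]
If $I_j$ were zero, $\theta_j$ would stay fixed while a suitable $s$ brought another level arbitrarily close to it. Hence $I_j>0$, and $\Phi(\theta_j+y)-\Phi(\theta_j-y)$ is positive for small $y>0$. This difference cannot vanish for $y<\sigma/2$, since two levels would then be closer than $\sigma$ for some $s$. At $y=\sigma/2$ its nonnegativity reads
\begin{equation}\label{harn}
I_j\ge\sum_{k\ne j}\frac{\sin^2(\sigma/4)\,I_k}{\sin^2\frac{\theta_j-\theta_k}{2}-\sin^2(\sigma/4)}.
\end{equation}
Together with $\sum_kI_k=1$, this proves Eq.~\eqref{floor}.

Equation \eqref{harn} also gives $\rho(\theta_j)=N^{O(\epsilon)}NI_j$. The same holds for $\rho(\theta)$ when $|\theta-\theta_j|\le C\eta$. The arcs of length $\sigma$ centered on the levels are disjoint, so $\langle\rho^q\rangle\ge N^{-O(\epsilon)}M_q$.

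Conversely, if the nearest level is at distance $s\ge\eta$ from $\theta$, the hard gap gives $\bar\rho(\theta)\le C\eta/s$. The arcs $|\theta-\theta_j|\le C\eta$ therefore cover the set $\bar\rho\ge1/2$, and $\langle\rho^q\rangle\le N^{O(\epsilon)}M_q$. With Eq.~\eqref{ldos}, this proves the symmetry for $\ell=1$.

To include coarse graining, write $z_p=e^{iy_p}$ and use $|f(tz_p)|=|f(z_p)|$. One has
\[
\frac{|f(e^{iy})|^2\sin\pi g}{\sin\frac{Ny}{2}\sin\frac{N(y-\sigma)}{2}}=\sum_p\frac{|\psi_p|^2\sin(\sigma/2)}{\sin\frac{y-y_p}{2}\sin\frac{y-y_p-\sigma}{2}},
\]
because both sides are rational in $e^{iy}$, vanish at $0$ and $\infty$, and have the same poles and residues. The left side is nonpositive at $y=y_p+\sigma/2$. This gives Eq.~\eqref{harn} with sites in place of levels, and in particular $|\psi_p|^2\ge(g^2/4)|\psi_{p\pm1}|^2$. Hence $\mu$ is comparable to $|\psi_0|^2$, which completes (i).

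We now turn to (ii). The new feature is that $t^b=1$. Multiplying $f$ by a polynomial in $z^b$ then preserves Eq.~\eqref{eig}, as long as the degree stays below $N$. Appendix A shows that, for any phases, every eigenspace has the form
\begin{equation}\label{string}
\mathcal E=\{R(z^b)f^{(0)}(z):\deg R<\dim\mathcal E\}.
\end{equation}
It also shows that the spectrum is almost surely simple. We will construct an approximate eigenvector of low degree, multiply it by an envelope, and transfer that envelope to a true eigenvector.

Set $\delta=N^{-\nu}$ and $T=\mathrm{diag}(z_p)$. Starting from arbitrary phases, add to $\phi_p$ the term $\Re\sum_j\varepsilon_jz_p^j$, where $1\le j\le4b\nu$ and $b\nmid j$. The vector $\varepsilon$ has $8(b-1)\nu$ real components. The determinant of $U$ is unchanged, so the continuous function $\theta_1(\varepsilon)$ varies by at most $2\pi$. As in Ekeland's variational principle \cite{Ekeland}, we maximize $\theta_1(\varepsilon)-\delta^4|\varepsilon|$. The maximum is attained at some $|\varepsilon^*|\le2\pi\delta^{-4}$.

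Let $\lambda=e^{i\theta_1(\varepsilon^*)}$, with eigenspace $\mathcal E$. The one-sided derivative of $\theta_1$ along any $e$ with $|e|\le1$ is at most $\delta^4$. By degenerate perturbation theory, it equals the expectation of $\Re\sum_je_jT^j$ in some state of $\mathcal E$. The minimax theorem then provides a single density matrix on $\mathcal E$ for which this bound holds for all $e$. By Eq.~\eqref{string} and the Fej\'er-Riesz theorem, its diagonal is the intensity of one state $\psi\in\mathcal E$. Thus $|\langle\psi|T^j|\psi\rangle|\le\delta^4$ for the values of $j$ above.

The quantity $\langle\psi|T^j|\psi\rangle$ is the same for $f(z)$ and $f(tz)$. Comparing the two in terms of the coefficients gives
\[
(t^j-1)\langle\psi|T^j|\psi\rangle=(t^N-1)\sum_{k=0}^{j-1}\bar f_kf_{N-j+k}.
\]
Since $t^N=e^{\pm2\pi i/b}$, the last sum is $O(\delta^4)$ for all $j\le4b\nu$, including the multiples of $b$. These sums are the first $4b\nu$ coefficients of the product of
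\[
\sum_{k<4b\nu}\bar f_kz^k\quad\text{and}\quad\sum_{k<4b\nu}f_{N-1-k}z^k .
\]
The product is therefore $O(\delta^4)$ on the circle $|z|=N^{-1/b}$. For polynomials of bounded degree, the maximum modulus is multiplicative up to a constant. So one factor is $O(\delta^2)$ on this circle, and its first $b\nu$ coefficients are $O(\delta)$.

We delete these coefficients from $f$, and divide by $z^{b\nu}$ if they were the lowest ones. The result $\tilde f$ has degree below $N-b\nu$ and solves Eq.~\eqref{eig} up to $O(\delta)$ in norm. So does $(z^b-z_{p_0}^b)^\nu\tilde f$, for any site $p_0$. Averaging over $p_0$ shows that its norm is at least $1/2$ for some $p_0$. We thus have a unit vector $u$ with
\begin{equation}\label{quasi}
\|(U-\lambda)u\|\le C\delta,\qquad\|Wu\|\le C\delta,
\end{equation}
where $W$ is diagonal, with $W_p=(1+N|z_p^b-z_{p_0}^b|)^{-\nu}$.

Equation \eqref{quasi} persists for $|\varepsilon-\varepsilon^*|\le\delta$. Shifts of the phases preserve their distribution, so we may average over the ball $|\varepsilon|\le7\delta^{-4}$. It follows that Eq.~\eqref{quasi} holds for some $u,\lambda,p_0$ with probability at least $c\delta^{40(b-1)\nu}$. By translation invariance, requiring $p_0=0$ costs at most a factor $N$.

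Now follow the levels of $e^{isW}U$ for $0\le s\le1$. The vector $u$ remains an approximate eigenvector, so there is always a level in a fixed arc of length $C\delta$ around $\lambda$. Each of the $N$ levels moves with velocity $\langle\psi|W|\psi\rangle\in[0,1]$ and crosses this arc at most once. The sum of the velocities inside the arc therefore integrates to at most $CN\delta$. For at least half of the values of $s$, some eigenvector has $\langle\psi|W|\psi\rangle\le2CN\delta$, which implies Eq.~\eqref{env}. Since $e^{isW}U$ is distributed as $U$, the probability bound in (ii) follows.

Such an eigenvector has $N\mu/\ell\le CN^2(\ell/N)^\nu$. Keeping only its contribution to $M_q$, we find for $q<0$ and $\ell\le N^x$
\begin{equation}\label{viol}
\Delta_q\le\nu q+\frac{2|q|+2+40(b-1)\nu^2}{1-x}.
\end{equation}
Optimizing over $\nu$ gives $\Delta_q\le-cq^2$ at large negative $q$. On the other hand, $\mu\le1$ and $M_1=1$ imply $\Delta_{1-q}\ge q$. This completes (ii). For fixed $\ell$, the choice $\nu=6$ proves the violation for $q\le-480b$.

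That threshold is very crude, and for $\gamma=1/2$ we can find the true one. Let $N=2n+1$. The points $x_p=z_p^2$, which we call nodes, run over all $N$th roots of unity. Appendix B shows that each eigenvector has the form
\[
N|\psi_p|^2=\frac{G(x_p)}{Z},\qquad G(x)=\prod_{j=1}^n|x-w_j|^2,
\]
with $|w_j|<1$. Here $Z$ is the mean of $G$ over the nodes, or equivalently over the unit circle. Averages are given exactly by $\langle\,\cdot\,\rangle=\E[Z\,\cdot\,]/\E Z$, where $\E$ refers to the probability density proportional to
\begin{equation}\label{law}
\frac{\prod_{j<k}|w_j-w_k|^2\prod_{j,k}|1-w_j\bar w_k|}{\prod_j|w_j|\,|1-w_j^N|^2}.
\end{equation}

Let $X(x)=\sum_j\ln|1-r\bar xw_j|^2$ with $r=e^{-1/N}$. This is the Poisson average of $\ln G$ over about one lattice spacing. For $1\le K<N$, let $X_K$ be its Fej\'er mean, in which the $k$th harmonic is multiplied by $(1-|k|/K)_+$. Put $X_N=X$ and $G_\ell=\sum_{p<\ell}G(x_p)$. We write $\doteq$ for equality up to a factor $N^{o(1)}$. Appendices C and D prove that
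\begin{multline}\label{gauss}
\E\Big[\big(G_\ell e^{-X(1)}\big)^s\exp\sum_iq_iX_{K_i}(y_i)\Big]\\
\doteq\prod_{i,j}\min\Big(K_i,K_j,\frac1{|y_i-y_j|}\Big)^{q_iq_j/2}.
\end{multline}
This holds for fixed $s>-\ell/2$ and finitely many fixed real $q_i$, uniformly in the $K_i$ and in the points $y_i$ of the circle.

Equation \eqref{gauss} says that $\ln G$ has the exponential moments of a logarithmically correlated Gaussian field, as for Dirac fermions in a random magnetic field \cite{Castillo}. It gives
\begin{equation}\label{MY}
M_q\doteq N^{q(q-1)/2}\,\E_qY^{1-q},\qquad Y=Z/\sqrt N,
\end{equation}
where $\E_q$ is the average weighted by $G_\ell^q$. The first factor is the symmetric parabola. The second comes from the normalization and is evaluated in Appendix E. It is $N^{o(1)}$ for $-1\le q\le3/2$, and it produces the two outer branches of Eq.~\eqref{spec}. The branch $q\ge3/2$ is the termination known for such fields \cite{EM,Fyodorov}. In particular, the averaged correlation dimension is $D_2=1+\Delta_2=1/8$.

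This solution displays both mechanisms of Ref.~\cite{Bilen}. A zero $w_j$ close to a node acts like a Porter-Thomas fluctuation, and coarse graining pushes the resulting divergence to $q=-\ell/2$. The envelope is seen in Eq.~\eqref{gauss}: weighting by $G_\ell^q$ multiplies the mean of $e^{X(x_p)}$ by $|\sin(2\pi p/N)|^{-q}$, up to $N^{o(1)}$. Its exponent is thus selected by the moment under study, and is not a fixed parameter of the map.

In summary, we have proved that Eq.~\eqref{sym} holds at all $q$ for RS eigenstates with $0<g<1$, and that it fails for the INT map in spite of coarse graining. In the first case a hard gap ties every intensity to the local density of states. In the second, the periodicity $t^b=1$ allows rare eigenstates with algebraic zeros of any order. For $\gamma=1/2$ the violation starts at $q=-1/2$, where the dominant value $\alpha=1+d\Delta_q/dq$ passes $2$, the bound that RS states obey.

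For $b\ge3$ we have not determined the sharp threshold, and the other residues of $aN$ mod $b$ are not covered. It would be interesting to know whether the law $q(1-q)/b$ of Ref.~\cite{MGG} is exact on an interval in those cases too. The random graphs studied in Ref.~\cite{Bilen} would require different methods.

\section*{Appendix A: Levels, eigenspaces and local density of states}

Let $v$ be the unit vector with $f=z^{N-1}$. Since $T$ multiplies $f$ by $z$ modulo $z^N-1$,
\begin{equation}\label{rank}
T^{-1}UT=t\,Ue^{-is_0vv^\dagger},\quad s_0=2\pi(g-\lfloor g\rfloor).
\end{equation}
As $s$ goes from $0$ to $2\pi$, the eigenphases $\theta_j(s)$ of $Ue^{-isvv^\dagger}$ decrease from $\theta_j$ to $\theta_{j-1}$, and their sum decreases at unit rate. By Eq.~\eqref{rank}, $\theta_j(s_0)+\sigma=\theta_{j+m}$ for some integer $m$. Summing over $j$ gives $m=\lfloor g\rfloor$, hence Eq.~\eqref{inter}.

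To prove Eq.~\eqref{string}, let $\mathcal E_k$ be the eigenspace of $t^k\lambda$, with $k$ taken mod $b$, and let $m_k$ be its dimension. If $v$ is not orthogonal to $\mathcal E_k$, the rank-one perturbation in Eq.~\eqref{rank} lowers that multiplicity by one, so that $m_{k+1}=m_k-1$.

This can happen for at most one $k$. Indeed, by Eq.~\eqref{inter}, the number $n_k$ of levels in $(\theta+k\sigma,\theta+(k+1)\sigma]$ is $\lfloor g\rfloor$ or $\lfloor g\rfloor+1$. Since $\sum_kn_k=aN\equiv\pm1$ mod $b$, one of these two values occurs exactly once, whatever $\theta$ is. When $\theta$ crosses $\arg\lambda$, $n_k$ changes by $m_{k+1}-m_k$, and at most one $n_k$ can decrease.

Multiplication by $z$ maps $\mathcal E_k\cap v^\perp$ into $\mathcal E_{k+1}$. Applying it $b(m_0-1)$ times to $\mathcal E_0$ thus imposes at most $m_0-1$ linear conditions. A nonzero $f^{(0)}\in\mathcal E_0$ of degree below $N-b(m_0-1)$ survives, and Eq.~\eqref{string} follows.

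The spectrum is almost surely simple if it is simple for one choice of phases, because the discriminant is analytic. For $\phi_p=0$, each eigenspace is spanned by the $z^k$ with $k$ in one class mod $b$. The perturbation $\phi_p\propto\Re z_p^b$ acts there as a tridiagonal matrix with nonzero off-diagonal entries, so it lifts every degeneracy.

For Eq.~\eqref{ldos}, let $\mathcal G=[1-(1-\eta)e^{-i\theta}U]^{-1}$. The Schur complement formula gives $\mathcal G_{pp}=1/(1-e^{i\phi_p}\zeta)$, with $\zeta$ independent of $\phi_p$. Hence
\[
\rho=2\Re\mathcal G_{pp}-1=\frac{1-|\zeta|^2}{|1-e^{i\phi_p}\zeta|^2}.
\]
As a function of $\phi_p$, this is the Jacobian of a M\"obius involution of the circle. That change of variable gives $\int\rho^qd\phi_p=\int\rho^{1-q}d\phi_p$. This is the uniform-phase argument of Ref.~\cite{FSS}.

Next reveal the phases one at a time. By analyticity, averaging $\mathcal G$ over a phase amounts to replacing $e^{i\phi_p}$ by $0$. The martingale of conditional averages of $\mathcal G-1$ therefore starts at $0$ and has increments of rank one. The trace of each increment is bounded in modulus by its Hilbert-Schmidt norm.

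Burkholder's inequality \cite{Burkholder} states that if the increments of one Hilbert-space martingale are dominated in norm by those of another, its $L^m$ norm is at most $m-1$ times that of the other, for $m\ge2$. Since $N(\bar\rho-1)=2\Re\tr(\mathcal G-1)$ and $\|\mathcal G-1\|_{\rm HS}^2\le N\bar\rho/\eta$, we obtain
\[
\|\bar\rho-1\|_{L^m}\le2m\sqrt{\|\bar\rho\|_{L^m}/(N\eta)}.
\]
Thus $\|\bar\rho-1\|_{L^m}=O(N^{-\epsilon/2})$ for every $m$, and Markov's inequality completes Eq.~\eqref{ldos}.

\section*{Appendix B: Eigenvector distribution at $\gamma=1/2$}

Let $F(z)=z^{-n}f(z)$ on the unit circle. For $t=-1$, Eq.~\eqref{eig} is invariant under $F(z)\to\overline{F(-z)}$. We may therefore take $F(-z)=\overline{F(z)}$. Such functions form a real space of dimension $2n+1$, and generically
\[
F(z)=F_0\prod_{j=1}^n(z-\zeta_j)(z^{-1}+\bar\zeta_j),
\]
with $F_0$ real and $|\zeta_j|<1$. Setting $w_j=\zeta_j^2$ and $x=z^2$, we get $|F|^2=F_0^2G(x)$. Equation \eqref{eig} becomes $\phi_p=\theta+n\pi+2\arg F(z_p)$, and
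\[
d\arg F(z)=iz\sum_j\Big(\frac{d\zeta_j}{x-w_j}-\frac{d\bar\zeta_j}{1-x\bar w_j}\Big).
\]

Take any set $\Lambda$ of $2n$ distinct values of $x$. Prescribing $\arg F$ mod $\pi$ on $\Lambda$ imposes $2n$ real linear conditions, so a nonzero solution exists. Solutions vanishing at $k\ge1$ of these points account only for a set of angles of dimension at most $2n-k$. The Jacobian of the map from the $\zeta_j$ to the angles is a Cauchy determinant, equal up to a constant to
\begin{equation}\label{jac}
\frac{\mathcal V(\Lambda)\prod_{j<k}|w_j-w_k|^2\prod_{j,k}|1-w_j\bar w_k|}{\prod_{x\in\Lambda}G(x)},
\end{equation}
where $\mathcal V$ is the product of all mutual distances. It is nonzero almost everywhere, and the solutions form a linear space. Hence, for almost all angles, $F$ is unique up to scale.

Choose for $\Lambda$ the nodes with $p\ne0$, and trade $\phi_0$ for $\theta$ using $\partial\theta/\partial\phi_0=|\psi_0|^2$. The eigenvector density is then proportional to Eq.~\eqref{jac} times $Z/G(1)$. With $d^2\zeta=d^2w/4|w|$ and $\prod_pG(x_p)=\prod_j|1-w_j^N|^2$, this is $Z$ times Eq.~\eqref{law}. The latter is integrable because $Z\ge1$.

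The integral of Eq.~\eqref{jac} is the volume of the torus of angles, so it does not depend on $\Lambda$. Remove a set $A$ of $k+1$ nodes from the full set, and add a set $A'$ of $k$ points that are not nodes. The distances from one node to all the others have product $N$. We thus obtain
\begin{equation}\label{exact}
\E\frac{\prod_AG(x)}{\prod_{A'}G(y)}=\frac{N^k\,\E Z\,\prod_{x\in A,y\in A'}|x-y|}{\mathcal V(A)\mathcal V(A')\prod_{A'}|y^N-1|}.
\end{equation}
Finally, $|f_{N-1}|^2=\prod_j|w_j|/Z$ averages to $1/N$ by completeness, so that $\E Z\le N$.

\section*{Appendix C: Gaussian statistics above the lattice scale}

Let $K=\lfloor N/\ln^5N\rfloor$ and suppose that all $K_i\le K$. The exponential in Eq.~\eqref{gauss} is $\prod_j\chi(w_j)$, with $\chi=|e^H|^2$ and
\[
H(w)=-\sum_iq_i\sum_{1\le k<K_i}\Big(1-\frac k{K_i}\Big)\frac{(r\bar y_iw)^k}{k}.
\]
Let $\Sigma=\sum_kk|H_k|^2$, where the $H_k$ are the coefficients of $H$. Summation by parts shows that $e^{\Sigma/2}$ equals the right side of Eq.~\eqref{gauss} up to bounded factors. We prove
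\begin{gather}
\E\prod_j\chi(w_j)=(1+o(1))\,e^{\Sigma/2},\label{C1}\\
\E\prod_j\chi(w_j)[1+\beta(w_j)]\le Ce^{\Sigma/2+C\sqrt{\ln N}\int\beta\,d\omega},\label{C2}
\end{gather}
where
\[
d\omega=\frac{N^2h\;d^2w}{(1+h)^3|w|\,|1-w^N|^2},\qquad h=N(1-|w|).
\]
In Eq.~\eqref{C2}, $\beta\ge0$, and either $H=0$ or $\beta$ is supported in $h\le1$.

\emph{Reduction to a determinant.} For $0\le m\le N-2$, put $\bar m=N-2-m$ and $d_m=(m-\bar m)/2$, a half-integer. Up to a constant sign, the numerator of Eq.~\eqref{law} is the Vandermonde determinant $\det[w_j^m,\bar w_j^{\bar m}]$. Its integral against a product measure is $n!$ times the Pfaffian of the integrals of $w^m\bar w^{\bar m'}-w^{m'}\bar w^{\bar m}$ \cite{deBruijn}. A similar structure occurs for random polynomials weighted by their Mahler measure \cite{SY}.

Thus $[\E\prod_j\chi(w_j)]^2=\det\mathcal A_\chi/\det\mathcal A_1$, where
\[
\mathcal A_\chi(P,Q)=\frac1\pi\int_{|w|<1}\frac{P\bar Q-Q^\#\overline{P^\#}}{|w|\,|1-w^N|^2}\,\chi\,d^2w .
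\]
This form acts on polynomials of degree at most $N-2$, with $P^\#(w)=w^{N-2}\overline{P(1/\bar w)}$. Define
\[
\Psi(j)=\sum_{k\ge0}\Big[\frac1{j+kN+1/2}-\frac1{(k+1)N}\Big].
\]
One has $\Psi(N-1/2)=0$, and the $k$th derivative of $\Psi$ is $O(N^{-1-k})$ on $[N/10,2N]$. In the monomial basis $\mathcal A_1$ is diagonal, with entries $\kappa_m=\Psi(m)-\Psi(\bar m)$ of size
\begin{equation}\label{kappa}
|\kappa_m|\asymp\frac{|d_m|}{N(N/2-|d_m|)}.
\end{equation}

\emph{An adapted basis.} Let $\varphi=\Im H$ on the circle. Positivity of the Fej\'er and Poisson kernels gives $\|\varphi\|_\infty+\|\varphi'\|_1\le C$. The $j$th Fourier coefficient of $\varphi^k$ is then at most $kC^k/|j|$, and it vanishes unless $k\ge|j|/K$. Summing the exponential series,
\begin{equation}\label{four}
|\widehat{e^{i\tau\varphi}}(j)|\le C|\tau|\,e^{-|j|/K}/|j|\quad(j\ne0,\ |\tau|\le2).
\end{equation}

Let $\tau_m$ be the odd function of $d_m$ that equals $0$ on $[0,N/8]$, equals $1$ beyond $N/4$, and is linear in between. On the circle, set
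\[
P_m=w^me^{-\Re H+i\tau_m\varphi},\quad c_m=e^HP_m=w^me^{i(1+\tau_m)\varphi}.
\]
Then $P_m^\#=P_{\bar m}$. For $\tau_m=-1$, $P_m=w^me^{-H}$ has no frequencies below $m$. For $\tau_m=1$ it has none above $m$. Frequency shifts of order $N$ require at least $c\ln^5N$ factors in the exponential series, while $\|H\|_\infty\le C\ln N$. Truncating $P_m$ to degrees $0,\dots,N-2$ therefore causes only $O(N^{-\infty})$ errors, which we omit.

The Gram matrix $\Gamma$ of the $c_m$ on the circle has unit diagonal. By Eq.~\eqref{four}, its other entries are at most $Ce^{-|m-m'|/K}/N$. Hence $\|\Gamma-1\|_{\rm HS}^2\le CK/N$ and $\det\Gamma\to1$. With $B_{mm'}=\mathcal A_\chi(P_m,P_{m'})$, the change of basis gives
\[
\det\mathcal A_\chi=\mathcal T_{N-1}\det B/\det\Gamma,
\]
where $\mathcal T_{N-1}$ is the Toeplitz determinant of order $N-1$ with symbol $\chi$.

The Geronimo-Case-Borodin-Okounkov identity \cite{GC,BO} reads $\mathcal T_{N-1}=e^\Sigma\det(1-\mathcal H\mathcal H^\dagger)$, with $\mathcal H_{jk}=\widehat{e^{-2i\varphi}}(N+j+k)$ for $j,k\ge0$. By Eq.~\eqref{four}, $\mathcal T_{N-1}\sim e^\Sigma$. It remains to compare $B$ with $\kappa$.

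\emph{Matrix elements.} Expand $1/(1-w^N)$, integrate over a smaller disk, and let its radius tend to one. This gives $B_{mm'}=S_{mm'}-S_{\bar m'\bar m}$, where
\[
S_{mm'}=\sum_{\substack{j,j'\ge0\\ j\equiv j'\ {\rm mod}\ N}}\Psi(\max(j,j'))\,\hat c_m(j)\overline{\hat c_{m'}(j')}.
\]
The divergent constant subtracted in $\Psi$ drops out, since it multiplies the sum of $\chi(P\bar Q-Q^\#\overline{P^\#})$ over the nodes, which is zero.

Let $D$ be the distance between $m$ and $m'$ mod $N$. Terms with $j\ne j'$ matter only when one index, say $m'$, is near $0$ and the other is near $N$. Then $c_{m'}=w^{m'}$, and they reduce to $\Psi(m'+N)\hat c_m(m'+N)=O(N^{-2}e^{-D/K})$. Terms with $j=j'$ give
\[
\Psi(m)\Gamma_{mm'}+\sum_j[\Psi(j)-\Psi(m)]\hat c_m(j)\overline{\hat c_{m'}(j)}.
\]
For $m<N/5$ this is just $\Psi(m)\delta_{mm'}$. For the other $m$, Eq.~\eqref{four} and the bounds on $\Psi$ show that it differs from $\Psi(m)\delta_{mm'}$ by $O(N^{-2}e^{-D/2K}\ln N)$. On the diagonal the difference is only $O(K/N^3)$, because the distribution $|\hat c_m(j)|^2$ has mean $m$ and variance $O(K)$.

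Where $\kappa_m$ is small we need a better bound. For $|d_m|,|d_{m'}|\le N/8$, with $u=e^{i\varphi}$,
\[
B_{mm'}=\sum_j[\Psi(m+j)-\Psi(\bar m'+j)]\,\hat u(j)\overline{\hat u(j+m-m')}.
\]
As $m-\bar m'=d_m+d_{m'}$, the derivatives of the bracket in $j$ gain a factor $|d_m+d_{m'}|/N$ over those of $\Psi$. For all $m,m'$ we therefore have
\begin{align*}
|(B-\kappa)_{mm'}|&\le C(|d_m|+|d_{m'}|)N^{-3}e^{-D/2K}\ln N,\\
|(B-\kappa)_{mm}|&\le C|d_m|K/N^4.
\end{align*}
Put $E=\mathrm{sgn}(\kappa)|\kappa|^{-1/2}(B-\kappa)|\kappa|^{-1/2}$. Using $|\kappa_m|\ge c|d_m|/N^2$,
\[
|\tr E|\le CK/N,\qquad\|E\|_{\rm HS}^2\le C(K/N)\ln^3N.
\]
Both tend to zero. Hence $\det(1+E)\to1$, which proves Eq.~\eqref{C1}.

\emph{The factor $1+\beta$.} It adds a matrix $E'$ to $E$. A point $w$ contributes to $B$ through $\xi\xi^\dagger-\xi'\xi'^\dagger$, where $\xi_m=c_m(w)$ and $\xi'_m=\overline{c_{\bar m}(w)}$. The overall phase of $\xi'$ is free.

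If $H=0$, we can choose this phase so that $\xi_m$ and $\xi'_m$ have the same argument, with moduli $|w|^m$ and $|w|^{\bar m}$. If $H\ne0$ and $h\le1$, the same holds for $|d_m|\le N/8$, up to a common bounded factor. For the other $m$, the two vectors agree when $|w|=1$, and $|H'|\le CK$ shows that they stay bounded and differ by $O(h)$.

In both cases, summing with Eq.~\eqref{kappa} gives
\begin{align*}
\||\kappa|^{-1/2}(\xi+\xi')\|&\le CN\sqrt{\ln N}/(1+h),\\
\||\kappa|^{-1/2}(\xi-\xi')\|&\le CNh/(1+h)^2.
\end{align*}
The trace norm thus obeys $\|E'\|_1\le C\sqrt{\ln N}\int\beta\,d\omega$. Applying $s\le e^{s-1}$ and $s\le(1+s^2)/2$ to singular values,
\[
\ln|\det(1+E+E')|\le|\tr E|+\tfrac12\|E\|_{\rm HS}^2+\|E'\|_1 .
\]
This proves Eq.~\eqref{C2}.

\section*{Appendix D: Fluctuations at the lattice scale}

We first show that for all $m,\epsilon>0$ there is a $C$ such that, for large $N$,
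\begin{equation}\label{incr}
\E e^{m|X(x)-X(y)|}\le N^\epsilon(2+N|x-y|)^C.
\end{equation}
Let $k$ be even. For a node $x$, let $L(x)$ be the mean of $\ln G$ over the $k+1$ nodes centered on $x$. Between nodes, interpolate $L$ linearly in the angle.

Write $X(x)-L(x)=\sum_ju(w_j)$, and put $R=N|w-x|$. The node weights in $L(x)$ have their mean angle at $x$. A Taylor expansion at large $R$ therefore gives
\[
u(w)=\frac2N\Re\frac{w}{x-w}+O(R^{-2})\le C\,\frac{1+h}{R^2},
\]
which is integrable against $d\omega$, uniformly in $N$. At a small distance $R'/N$ from one of the nodes used, $e^{mu}\le CR'^{-2m/(k+1)}$, while the radial density of $d\omega$ in $R'$ is bounded. So Eq.~\eqref{C2}, with $H=0$ and $\beta=(e^{mu}-1)_+$, gives
\begin{equation}\label{XL}
\E e^{m[X(x)-L(x)]}\le N^{o(1)}\qquad(0<2m<k+1).
\end{equation}

Next, average the logarithm of Eq.~\eqref{exact} over points of $A'$ drawn independently from the Poisson kernel at $ry$. The averages of $-\ln|y'^N-1|$ and $-\ln(N|y'-y''|)$ are bounded, and the explicit powers of $N$ cancel. H\"older's inequality yields
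\[
\E e^{(k+1)L(x)-kX(y)}\le N(2+N|x-y|)^{C}.
\]
The same argument with $k=1$ gives $\E[G(x_p)G(x_{p'})e^{-X(y)}]\le CN^3$ for $p\ne p'$. Since $G\le(n+1)Z$ and $Z\ge1$, we have $\sum_{p\ne p'}G(x_p)G(x_{p'})\ge1$. Hence $\E e^{-X(y)}\le CN^5$. By the Cauchy-Schwarz inequality,
\[
\E e^{(k+1)[L(x)-X(y)]/2}\le N^3(2+N|x-y|)^{C}.
\]
The power $N^3$ does not depend on $k$. Taking $k$ large and combining with Eq.~\eqref{XL} proves Eq.~\eqref{incr}.

Call a random variable $\xi$ small if $\E e^{m|\xi|}\le N^{o(1)}$ for every $m$. By H\"older's inequality with an exponent close to one, a small term in the exponential does not affect upper or lower bounds of the form \eqref{gauss}. Averaging the logarithm of Eq.~\eqref{incr} against the Fej\'er kernel shows that $X-X_{K'}$ is small for all $K'\ge K$. Thus Eq.~\eqref{C1} implies Eq.~\eqref{gauss} for $s=0$.

For $s>0$ we use $r|1-w|^2\le|1-rw|^2$, which gives $G\le e^{X+1/2}$. The differences $X(x_p)-X(1)$ in the box are small, so the upper bound in Eq.~\eqref{gauss} follows.

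For $-\ell/2<s<0$ we use $G_\ell\ge\prod_{p<\ell}G(x_p)^{1/\ell}$. Write $X(x_p)-\ln G(x_p)=\sum_ju(w_j)$ as above, with $k=0$. The sum of $u_+$ over zeros with $R>1$ is small, by Eq.~\eqref{C2} with $H=0$. The zeros with $R\le1$ give a factor with $\beta\le CR^{-2|s|/\ell}$. This is integrable against $d\omega$, even for slightly larger $|s|$. So Eq.~\eqref{C2} again gives the upper bound.

Finally, the logarithm of the ratio of the two sides of Eq.~\eqref{gauss} is convex in $s$. It is $o(\ln N)$ at $s=0$, and at most $o(\ln N)$ on both sides of $0$. It is therefore $o(\ln N)$ for every $s>-\ell/2$.

\section*{Appendix E: Moments of the normalization}

The bound $G\le e^{X+1/2}$ and Jensen's inequality show that $Z$ is comparable to $\int e^X$. Hence $\E Z\doteq N^{1/2}$ and $\E G_\ell^q\doteq N^{q^2/2}$, which gives Eq.~\eqref{MY}. We may take $Y=N^{-1/2}\int e^X$. The following estimates adapt standard ones for multiplicative chaos \cite{RV}.

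Let $\E'$ be the average weighted by $G_\ell^q\prod_{i=1}^ke^{X(y_i)}$, and put $Q=\max(q,0)+k$. We claim that for $0<s\le1$
\begin{equation}\label{frac}
\E'Y^s\le N^{s(Q+s/2-3/2)_++o(1)}.
\end{equation}
Cut the circle into $O(\ln N)$ arcs $J$, with centers $y_J$ and lengths of order $1/K_J$. Do so in such a way that each arc either has $K_J=N$ or lies at distance at least $1/K_J$ from $1$ and from the $y_i$. With $\xi=X_{K_J}(y_J)$, H\"older's inequality gives
\[
\E'\Big(\int_Je^X\Big)^s\le\Big(\int_J\E'e^{X-(1-s)\xi}\Big)^s\big(\E'e^{s\xi}\big)^{1-s}.
\]
By Eq.~\eqref{gauss}, up to $N^{o(1)}$, the two brackets on the right are at most $N^{1/2}K_J^{sQ+(s^2-3)/2}$ and $K_J^{sQ+s^2/2}$. Summing over the arcs proves Eq.~\eqref{frac}.

Let $q\le1$ and $m=1-q$. For $q\ge0$, Eq.~\eqref{frac} gives $\E_qY^m\le N^{o(1)}$. For $q<0$ it gives
\[
\E_qY^{k+s}\le N^{s(k+s/2-3/2)_++o(1)}\,\E_qY^k.
\]
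By induction, $\E_qY^m$ is at most $N^{o(1)}$ for $m\le2$, and at most $N^{(m-1)(m-2)/2+o(1)}$ for $m\ge2$.

For the lower bounds, restrict $Y$ to the half circle opposite to $x=1$. By Eq.~\eqref{gauss}, its first and second moments are then $\doteq1$. By logarithmic convexity, so are all its moments of order $0\le m\le2$.

For $m>2$, cut this half circle into $N$ equal arcs, and bound $Y^m$ below by the sum of the $m$th powers of their contributions. By Eq.~\eqref{incr}, the mean of $X$ on an arc differs from its central value by a small variable. Jensen's inequality and Eq.~\eqref{gauss} then give at least $N^{m^2/2-3m/2-o(1)}$ per arc. This matches the upper bound, and proves Eq.~\eqref{spec} for $-\ell/2<q\le1$.

For $1<q<3/2$, Eq.~\eqref{frac} with $s=3-2q$ and Jensen's inequality give $\E_qY^{1-q}\ge N^{-o(1)}$, that is, $\Delta_q\le q(1-q)/2$. For $\ell=1$, the opposite bound follows from Eq.~\eqref{oneside}, since $-1/2<1-q<0$. It extends to all $\ell$, because coarse graining cannot increase $M_q$ when $q>1$.

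We now know that $\langle\mu^q\rangle\doteq N^{q(q-3)/2}$ for $0\le q<3/2$. This exponent has zero slope at $q=3/2$. As $\langle\mu^q\rangle$ is nonincreasing and logarithmically convex, $\langle\mu^q\rangle\doteq N^{-9/8}$ for all $q\ge3/2$. This is the last branch of Eq.~\eqref{spec}.

Finally, fix $n\ge\ell$, and place one zero at a small distance $R_p$ from each node of the box, in a sector pointing into the disk. By Eq.~\eqref{law}, this region contributes to $M_q$ at least a positive multiple of $\int(\sum_pR_p^2)^q\,d^\ell R$. The integral diverges for $q\le-\ell/2$, which completes (iii).

\end{document}
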